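\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\de}{{\rm d}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\HH}{{\rm H}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}

\title[Time-fractional equations with two arbitrary graphs]{Well-posedness for time-fractional\\ doubly nonlinear equations\\ with arbitrary maximal monotone graphs}
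\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a time-fractional doubly nonlinear equation involving two arbitrary maximal monotone graphs and a Leray--Lions operator. Global weak solutions are shown to exist with no strict monotonicity of the graphs and for a perturbation that is merely continuous. Under a one-sided Lipschitz condition on the perturbation, weak solutions are unique for all data if and only if the two graphs have no common jump. For integrable data we construct entropy solutions and prove an $L^1$-contraction principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We investigate the inclusion
\begin{equation}\label{eq:0}
\partial_t\big(\kappa*(\alpha(u)-v_0)\big)-\dive\sigma(x,\nabla u)+\beta(u)\ni g(x,t,u)
\end{equation}
in $Q:=\Omega\times(0,T)$, with $u=0$ on the lateral boundary. The graphs $\alpha,\beta:\R\to2^\R$ are maximal monotone, the diffusion is modeled on the $p$-Laplacian, and $*$ denotes convolution in time. For $\kappa(t)=t^{-\theta}/\Gamma(1-\theta)$, the first term is the Caputo derivative of $\alpha(u)$ of order $\theta\in(0,1)$.

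Both vertical and horizontal pieces of the graphs matter in applications. If $\HH$ is the Heaviside graph, $\alpha={\rm id}+\HH$ gives the Stefan problem and $\alpha=\HH$ the Hele--Shaw problem. Flat parts of $\alpha$ describe saturated regions in filtration, and jumps of $\beta$ describe obstacles or discontinuous absorption. For the theory with a classical time derivative we refer to \cite{AL,AIMT,BW,BP,DS}.

Our starting point is the theorem of Akagi, Sodini, and Stefanelli \cite[Theorem~2.1]{ASS}, which deals with the Laplacian. It provides a weak solution when the potential of $\alpha$ is strictly convex, $g$ is Lipschitz continuous and sublinear, and the initial datum is compatible with $\beta$ and more than square integrable. Strict convexity rules out the Hele--Shaw and the elliptic-parabolic cases. Uniqueness is obtained there if, in addition, $\kappa$ is convex, $\alpha$ is strongly monotone, and $\beta$ is Lipschitz continuous.

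More is known when $\beta=0$ and $g$ does not depend on $u$. Gripenberg \cite{Grip} constructed generalized solutions of abstract Volterra equations with accretive operators. For Leray--Lions operators and a continuous, single-valued $\alpha$, Jakubowski--Wittbold \cite{JW}, Scholtes--Wittbold \cite{ScW}, and Sapountzoglou \cite{Sap} developed an existence and uniqueness theory of entropy solutions with integrable data. Porous-medium equations can also be treated as fractional gradient flows \cite{Akagi}. For such equations with time-dependent coefficients, an $L^1$-contraction is proved in \cite{WWZ,SW} under the additional hypothesis that the fractional derivative is an integrable function. Recently, Kametaka and Kawakami \cite{KK} obtained contraction estimates without this hypothesis for the Laplacian and a continuous, strictly increasing $\alpha^{-1}$.

The aim of this paper is to treat \eqref{eq:0} for all pairs of graphs. We prove the following.
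\begin{itemize}
\item Weak solutions exist for every $\alpha$ and $\beta$ and every initial datum of finite energy. The function $g$ need only be continuous in $u$, and it may grow like $|u|^{p-1}$.
\item Under a one-sided Lipschitz condition on $g$, weak solutions are unique for all data \emph{if and only if} there is no point at which both $\alpha$ and $\beta$ are multivalued. If there are such points, uniqueness is restored by prescribing how the two vertical segments are traversed. Neither convexity of $\kappa$ nor extra regularity of the solution is needed.
\item For integrable data, entropy solutions exist and satisfy an $L^1$-contraction principle, again for every $\alpha$ and $\beta$.
\end{itemize}
The first two statements contain \cite[Theorem~2.1]{ASS}. For the kernels considered in \cite{ASS}, the third extends the theory of \cite{JW,ScW,Sap} to a multivalued $\alpha$ and a second graph $\beta$. The time-dependent coefficients of \cite{WWZ,SW} and the unbounded domains of \cite{KK} are not considered here.

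The proofs rest on two observations. The first is that $\min\{\kappa,N\}$ is the convolution of $\kappa$ with a nonnegative approximate identity (Lemma~\ref{lem:kernel}). Hence this truncation regularizes the equation, as the usual Yosida approximation \cite{Zacher} does, and it also leaves a nonnegative, nonincreasing remainder. The second is that the regularized entropy inequalities hold pointwise in time, so that a selection of the Heaviside graph can be chosen separately at each time (Proposition~\ref{prop:kato}). This is how the jumps of $\alpha$ and $\beta$ are handled.

Several other ingredients are borrowed. Splitting the kernel in the entropy inequalities goes back to \cite{CGL,JW}, and approximation through bounded kernels and data of bounded variation to \cite{Grip}. Comparison with stationary states is the idea behind B\'enilan's integral solutions. The perturbed test function \eqref{eq:zeps} is taken from the nonfractional theory \cite{BP,AIMT}. Order replaces compactness as in \cite{BW,AW} and in the method of sub- and supersolutions \cite{Amann}. Section~\ref{sec:L1} uses a nonlocal version of the time regularization of Landes \cite{Landes}.

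The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:tools} contains the approximation tools. Uniqueness and its failure are discussed in Section~\ref{sec:uniq}, existence in Section~\ref{sec:exist}, and integrable data in Section~\ref{sec:L1}.

\section{Main results}\label{sec:main}

We first fix the notation needed to state Theorems~\ref{thm:main} and~\ref{thm:L1}.

\subsection{Functional framework}

Our assumption on the domain and on the diffusion is the following.
\begin{description}
\item[\rm(A0)] $\Omega\subset\R^d$ is a bounded domain, $T\in(0,\infty)$, and $p\in(1,\infty)$. The Carath\'eodory map $\sigma:\Omega\times\R^d\to\R^d$ is strictly monotone in its second variable, and
\[
\sigma(x,\eta)\cdot\eta\ge c_0|\eta|^p,\qquad|\sigma(x,\eta)|\le\sigma_0(x)+C_0|\eta|^{p-1}
\]
for some $c_0,C_0>0$ and $\sigma_0\in L^{p'}(\Omega)$, where $p':=p/(p-1)$.
\end{description}
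Let $V:=W^{1,p}_0(\Omega)$ and $X:=V\cap L^\infty(\Omega)$, so that $V^*$ and $L^1(\Omega)$ both embed into $X^*$. We omit $x$ in $\sigma$ and set
\[
A\phi:=-\dive\sigma(\nabla\phi)\in V^*\quad\text{for }\phi\in W^{1,p}(\Omega),\qquad
\lambda_A:=\inf_{0\ne\phi\in V}\frac{\la A\phi,\phi\ra}{\|\phi\|_{L^p(\Omega)}^p}>0.
\]
By $A=-\Delta$ we mean that $p=2$ and $\sigma(x,\eta)=\eta$. In this case $\lambda_A$ is the first Dirichlet eigenvalue $\lambda_1$, and $\varphi_1\in X$ denotes a positive eigenfunction.

The norms of $L^1(\Omega)$ and $L^1(0,T)$ are written $\|\cdot\|_1$ and $|\cdot|_1$. We put
\[
T_m(r):=\max\{-m,\min\{r,m\}\},\qquad\Theta(r):=\min\{r^+,1\},
\]
and $\HH$ is the subdifferential of $r\mapsto r^+$. Triples are ordered componentwise.

\subsection{Maximal monotone graphs and their couplings}\label{sec:graphs}

Let $\alpha$ and $\beta$ be maximal monotone graphs through the origin; see \cite{Brezis} for background. We write $\beta^\circ(r)$ for the element of $\beta(r)$ of least modulus. A \emph{common jump} is a point $r$ such that $\alpha(r)$ and $\beta(r)$ both contain more than one element.

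Let $\widehat\alpha$ be the convex potential of $\alpha$ with $\widehat\alpha(0)=0$ and let $\widehat\alpha^*$ be its conjugate. The energy is
\[
\EE(v):=\int_\Omega\widehat\alpha^*(v)\,\de x\in[0,\infty].
\]
Let $\gamma:\R\to[-\infty,\infty]$ be a selection of $\alpha^{-1}$, extended by $-\infty$ to the left and by $+\infty$ to the right of the range of $\alpha$. This function is nondecreasing and unique up to a countable set, and
\begin{equation}\label{eq:gamma}
a\in\alpha(r)\quad\Longrightarrow\quad\gamma(s)\le r\ \text{ for }s<a,\qquad\gamma(s)\ge r\ \text{ for }s>a.
\end{equation}
Thus, if $S$ is bounded, continuous, and nondecreasing and $a\in\alpha(r)$, then $S(r)$ is a subgradient at $a$ of the convex function $\int_0^{\,\cdot}S(\gamma(s))\,\de s$. In particular, we shall use
\[
j_m(a):=\int_0^aT_m(\gamma(s))\,\de s,\qquad0\le j_m\nearrow\widehat\alpha^*\quad\text{as }m\to\infty.
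\]

Set $\GG:=\{(r,a,b)\in\R^3:a\in\alpha(r),\ b\in\beta(r)\}$. A \emph{coupling} is a totally ordered subset $\CC\subset\GG$ that contains the origin and is mapped onto $\R$ by $(r,a,b)\mapsto r+a+b$. On a coupling, the three coordinates are nondecreasing $1$-Lipschitz functions of their sum. In particular, $\CC$ is closed. One example is
\[
\CC_0:=\big\{(r,a,b)\in\GG:\ a=\sup\alpha(r)\text{ if }b>\beta^\circ(r),\ \ a=\inf\alpha(r)\text{ if }b<\beta^\circ(r)\big\}.
\]
Indeed, $\CC_0$ is totally ordered and, for fixed $r$, the sum $a+b$ runs through all of $\alpha(r)+\beta(r)$. Moreover, ${\rm id}+\alpha+\beta$ is onto. To see this, solve $r_\epsi+\alpha_\epsi(r_\epsi)+\beta_\epsi(r_\epsi)=s$ for the Yosida approximations and let $\epsi\to0$; the three terms have the same sign, so they are bounded.

If there is no common jump, then $\GG$ is totally ordered and is therefore the only coupling.

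\subsection{Convolutions}

We write $(k*y)(t):=\int_0^tk(t-s)y(s)\,\de s$ and $\B_ky:=\partial_t(k*y)$. A kernel $k\in L^1(0,T)$ is \emph{admissible} if it is nonnegative and nonincreasing. If it is also bounded, then $k(t)=\mu_k((t,T])$ a.e.\ for a finite measure $\mu_k\ge0$ on $(0,T]$. In this case, for $v\in L^1(Q)$ and $v_0\in L^1(\Omega)$,
\begin{equation}\label{eq:repr}
\B_k(v-v_0)(t)=\int_{(0,T]}\big(v(t)-v(t-s)\big)\,\mu_k(\de s),\quad\text{where }v(t):=v_0\text{ for }t\le0.
\end{equation}
Hence $\B_k$ is bounded on $L^1(Q)$. Formula \eqref{eq:repr} also gives the well-known convexity inequality (cf.~\cite{KSVZ}): if $j(x,\cdot)$ is convex and Lipschitz continuous, uniformly in $x$, and $z\in\partial j(x,v)$ a.e., then
\begin{equation}\label{eq:convex}
z\,\B_k(v-v_0)\ge\B_k\big(j(x,v)-j(x,v_0)\big)\quad\text{a.e.\ in }Q.
\end{equation}
Choosing $j=j_m$ and integrating, we find that $v\in\alpha(u)$ implies
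\begin{equation}\label{eq:lower}
\int_QT_m(u)\,\B_k(v-v_0)\ge-|k|_1\|j_m(v_0)\|_1.
\end{equation}

A \emph{step function} is a function $y$ that takes a constant value $y^i\in L^1(\Omega)$ on each interval $(t_{i-1},t_i)$ of a finite partition of $(0,T)$. Put $y^0:=0$ and ${\rm Var}\,y:=\sum_i\|y^i-y^{i-1}\|_1$. For every $k\in L^1(0,T)$ we have
\begin{equation}\label{eq:step}
\B_ky(t)=\sum_{t_{i-1}<t}k(t-t_{i-1})(y^i-y^{i-1}),\qquad\|\B_ky\|_{L^1(Q)}\le|k|_1{\rm Var}\,y.
\end{equation}
By truncation of $k$, inequalities \eqref{eq:convex} and \eqref{eq:lower} therefore hold for all admissible kernels when $v$ is a step function.

\subsection{Setting and statement of the results}

Besides (A0), we assume the following.
\begin{description}\setlength{\itemsep}{2mm}
\item[\rm(A1)] $\kappa$ and $\ell$ are admissible kernels with $\kappa*\ell=1$ on $(0,T)$.
\item[\rm(A2)] $\alpha$ is a maximal monotone graph with $0\in\alpha(0)$.
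\item[\rm(A3)] $\beta$ is a maximal monotone graph with $0\in\beta(0)$.
\item[\rm(A4)] $g:Q\times\R\to\R$ is a Carath\'eodory function with
\[
|g(x,t,r)|\le h(x,t)+C_g|r|^{p-1},\qquad g(x,t,r)\,r\le h(x,t)|r|+L|r|^p
\]
for some $h\in L^{p'}(Q)$ and $C_g,L\ge0$. Either $L<\lambda_A$, or there is $C$ such that $|r|^p\le C(1+\widehat\alpha^*(a))$ whenever $a\in\alpha(r)$.
\item[\rm(A5)] $v_0\in L^1(\Omega)$ and $\EE(v_0)<\infty$.
\end{description}
Assumption (A1) and the normalization in (A2)--(A3) are the same as in \cite{ASS}. The next condition is used for uniqueness only.
\begin{description}
\item[\rm(A6)] There are $\Lambda,\lambda\ge0$ such that, for a.e.\ $(x,t)\in Q$,
\[
g(x,t,r)-g(x,t,\tilde r)\le\Lambda(a-\tilde a)+(b-\tilde b)+\lambda(r-\tilde r)
\]
for all $(r,a,b),(\tilde r,\tilde a,\tilde b)\in\GG$ with $r>\tilde r$. Either $\lambda=0$, and then we set $(\varpi,\lambda_*):=(1,0)$, or $A=-\Delta$ and $0<\lambda<\lambda_1$, and then we set $(\varpi,\lambda_*):=(\varphi_1,\lambda_1)$.
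\end{description}

We abbreviate $\kappa_N:=\min\{\kappa,N\}$, $\B:=\B_\kappa$, and $\B_N:=\B_{\kappa_N}$. Given $v_0\in L^1(\Omega)$ and $f\in L^1(Q)$, a \emph{weak solution with data $(v_0,f)$} is a triple
\[
(u,v,w)\in L^p(0,T;V)\times L^1(Q)\times L^1(Q)
\]
such that
\begin{align}
&\kappa*(v-v_0)=1*(f-w-Au)\quad\text{in }X^*,\text{ a.e.\ in }(0,T),\label{eq:weak}\\
&v\in\alpha(u),\quad w\in\beta(u)\quad\text{a.e.\ in }Q.\label{eq:incl}
\end{align}
Equation \eqref{eq:weak} says that $\kappa*(v-v_0)\in W^{1,1}(0,T;X^*)$ vanishes at $t=0$ and that $\B(v-v_0)+Au+w=f$. If $(u,v,w)\in\CC$ a.e., we speak of a \emph{weak $\CC$-solution}. Solutions of \eqref{eq:0} are those with $f=g(u):=g(\cdot,\cdot,u)$, a function that belongs to $L^{p'}(Q)$ by (A4).

\begin{theorem}[Well-posedness]\label{thm:main}
Assume {\rm(A0)--(A5)} and let $\CC$ be a coupling.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{eq:0} has a weak $\CC$-solution. Among these solutions there are a least and a greatest one.
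\item[\rm(ii)] If $v_0\in L^{p'}(\Omega)$, every weak $\CC$-solution satisfies $v\in L^{p'}(Q)$. Suppose also that $v_0\in\alpha(u_0)$ for a measurable $u_0:\Omega\to D(\beta)$ with $\beta^\circ(u_0)\in L^{p'}(\Omega)$. Then every weak $\CC_0$-solution satisfies $w\in L^{p'}(Q)$ and $\kappa*(v-v_0)\in W^{1,p'}(0,T;V^*)$.
\item[\rm(iii)] Assume {\rm(A6)}. Any two weak $\CC$-solutions with initial data $v_0,\tilde v_0$ as in {\rm(A5)} satisfy
\[
\|\varpi(v-\tilde v)^+(t)\|_1\le C\|\varpi(v_0-\tilde v_0)^+\|_1\quad\text{for a.e.\ }t\in(0,T),
\]
with $C=C(\Lambda,\ell,T)$, and $v_0\le\tilde v_0$ implies $(u,v,w)\le(\tilde u,\tilde v,\tilde w)$. In particular, the weak $\CC$-solution is unique. If $\alpha$ and $\beta$ have no common jump, then \eqref{eq:0} has exactly one weak solution.
\item[\rm(iv)] If $\alpha$ and $\beta$ have a common jump, there are bounded data $v_0$ and $g=g(x)$ satisfying {\rm(A4)--(A6)} for which \eqref{eq:0} has infinitely many weak solutions.
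\end{enumerate}
\end{theorem}

Let us compare this with \cite[Theorem~2.1]{ASS}, where $A=-\Delta$. A sublinear $g$ satisfies (A4) with $L$ as small as we wish. The initial data of \cite{ASS} satisfy the hypotheses of (ii), and also (A5), since $\widehat\alpha^*(v_0)\le u_0v_0$. Thus (i) and (ii) yield a solution with all the regularity stated there.

If $\alpha$ is strongly monotone, every Lipschitz continuous $g$ with $g(\cdot,\cdot,0)\in L^2(Q)$ satisfies (A4) and (A6). Hence (iii) contains the uniqueness statement of \cite{ASS}. For an arbitrary $\alpha$ it is enough that the Lipschitz constant be less than $\lambda_1$. This threshold is optimal in both (A4) and (A6): for $\alpha=\beta=0$ and $v_0=0$, there is no solution if $g=\lambda_1r+1$, and there are infinitely many if $g=\lambda_1r$.

We turn to integrable data. For $e,R\in L^1(0,T)$, the notation $\B e\le R$ means that
\[
-\int_0^T\zeta'\,(\kappa*e)\,\de t\le\int_0^T\zeta R\,\de t\quad\text{for all }0\le\zeta\in C^1([0,T])\text{ with }\zeta(T)=0.
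\]
Let $\mathcal S$ be the set of nondecreasing, Lipschitz, piecewise $C^1$ functions $S$ with $S(0)=0$ and $S'$ of compact support. An \emph{entropy $\CC$-solution with data $(v_0,f)$} is a measurable triple $(u,v,w):Q\to\CC$ such that $v,w\in L^1(Q)$, $T_m(u)\in L^p(0,T;V)$ for all $m$, and
\begin{equation}\label{eq:entropy}
\B e\le\B_Ne+\int_\Omega\Big(\big(f-w-\B_N(v-v_0)\big)z-\sigma(\nabla u)\cdot\nabla z\Big)\de x
\end{equation}
for all $N\ge0$, $S\in\mathcal S$, and $\phi\in X$, where
\[
z:=S(u-\phi),\qquad e(t):=\int_\Omega\int_{v_0(x)}^{v(x,t)}S\big(\gamma(s)-\phi(x)\big)\,\de s\,\de x.
\]
As usual, $\nabla u:=\nabla T_m(u)$ on $\{|u|<m\}$. This adapts the notion of \cite{JW} to two graphs.

\begin{theorem}[Integrable data]\label{thm:L1}
Assume {\rm(A0)--(A3)} and let $\CC$ be a coupling. For all $(v_0,f)\in L^1(\Omega)\times L^1(Q)$ there is an entropy $\CC$-solution. Every weak $\CC$-solution is an entropy $\CC$-solution. Any two entropy $\CC$-solutions with data $(v_0,f)$ and $(\tilde v_0,\tilde f)$ satisfy, a.e.\ in $(0,T)$,
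\begin{equation}\label{eq:contr}
\|(v-\tilde v)^+\|_1+\ell*\|(w-\tilde w)^+\|_1\le\|(v_0-\tilde v_0)^+\|_1+\ell*\|(f-\tilde f)^+\|_1.
\end{equation}
In particular, $v$ and $w$ are determined by the data.
\end{theorem}

If $\alpha+\beta$ is strictly monotone, then $v+w$ determines $u$. Otherwise, we claim uniqueness of $u$ only among weak solutions.

All assumptions and both notions of solution are preserved if we change the signs of the unknowns and the data and reflect $\alpha$, $\beta$, $\sigma$, $g$, and $\CC$ through the origin. Below we refer to this as \emph{symmetry}.

\section{Approximation tools}\label{sec:tools}

From now on (A0)--(A3) are in force and a coupling $\CC$ is fixed.

\subsection{Truncation of the kernel}

\begin{lemma}[Truncation is a mollification]\label{lem:kernel}
The function $\rho_N:=\B_N\ell\in L^1(0,T)$ satisfies
\[
\rho_N\ge0,\qquad|\rho_N|_1\le1,\qquad\rho_N*\kappa=\kappa_N,\qquad\lim_{N\to\infty}\int_0^t\rho_N\,\de s=1\quad\text{for all }t\in(0,T].
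\]
Consequently, $\rho_N*y\to y$ in $L^s(0,T;Y)$ for every $y\in L^s(0,T;Y)$, where $1\le s<\infty$ and $Y$ is a Banach space.
\end{lemma}

\begin{proof}
The function $\kappa_N*\ell=1*\rho_N$ is absolutely continuous. Choose $t_N\in[0,T]$ such that $\kappa>N$ on $(0,t_N)$ and $\kappa\le N$ on $(t_N,T)$. Then
\[
(\kappa_N*\ell)(t)=
\begin{cases}
N\int_0^t\ell(s)\,\de s&\text{for }t<t_N,\\[1mm]
1-\int_0^{t_N}(\kappa(s)-N)\,\ell(t-s)\,\de s&\text{for a.e.\ }t>t_N.
\end{cases}
\]
Both expressions are nondecreasing in $t$, the second because $\ell$ is nonincreasing. Hence $\rho_N\ge0$. By monotone convergence, $1*\rho_N=\kappa_N*\ell\nearrow1$ a.e. Finally, $1*\rho_N*\kappa=\kappa_N*\ell*\kappa=1*\kappa_N$.
\end{proof}

We record three consequences. First, let $y,F\in L^1(Q)$ and $E\in L^{p'}(Q)^d$ satisfy $\kappa*y=1*(F+\dive E)$ in $X^*$. Convolving with $\rho_N$ and differentiating gives $\B_Ny=\rho_N*F+\dive(\rho_N*E)$. Therefore
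\begin{equation}\label{eq:pairing}
\lim_{N\to\infty}\int_Qz\,\B_Ny=\int_Q(Fz-E\cdot\nabla z)\quad\text{for all }z\in L^p(0,T;V)\cap L^\infty(Q).
\end{equation}

Secondly, suppose that $\B e\le R$. Take $\zeta(t)=\int_t^T\rho(s-t)\eta(s)\,\de s$ with $0\le\rho\in L^1(0,T)$ and $0\le\eta\in C_c^\infty(0,T)$. This gives $\partial_t(\rho*\kappa*e)\le\rho*R$ in the sense of distributions. The choices $\rho=\ell$, $\rho=1$, and $\rho=\rho_M$ show that
\begin{equation}\label{eq:conseq}
\B e\le R\quad\Longrightarrow\quad e\le\ell*R,\quad\kappa*e\le1*R,\quad\B_Me\le\rho_M*R\quad\text{a.e.}
\end{equation}

The third consequence is the following.

\begin{lemma}[Entropy and energy inequalities]\label{lem:entropy}
Every weak $\CC$-solution with data $(v_0,f)$ is an entropy $\CC$-solution, and
\begin{equation}\label{eq:energym}
\int_Q\sigma(\nabla u)\cdot\nabla T_m(u)\le|\kappa|_1\|j_m(v_0)\|_1+\int_QfT_m(u).
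\end{equation}
If $v_0$ satisfies {\rm(A5)} and $f\in L^{p'}(Q)$, then
\begin{equation}\label{eq:energy}
\int_0^T\la Au,u\ra\,\de t\le|\kappa|_1\EE(v_0)+\int_Qfu,\qquad\EE(v)\le\EE(v_0)+\ell*\int_\Omega fu\,\de x.
\end{equation}
\end{lemma}

\begin{proof}
For $M>N$ the kernel $\kappa_M-\kappa_N$ is bounded and admissible. With $z$ and $e$ as in \eqref{eq:entropy}, inequality \eqref{eq:convex} gives
\[
\B_Me-\B_Ne\le\int_\Omega z\,(\B_M-\B_N)(v-v_0)\,\de x.
\]
Multiply by $\zeta$, integrate in time, and let $M\to\infty$, using \eqref{eq:pairing} for $\zeta z$. The result is \eqref{eq:entropy}.

Now take $N=0$, $S=T_m$, and $\phi=0$, and note that $wT_m(u)\ge0$. Then \eqref{eq:conseq} yields \eqref{eq:energym} and, as $m\to\infty$, also \eqref{eq:energy}.
\end{proof}

Data $(v_0,f)$ as in the last part of the lemma are said to have \emph{finite energy}. We shall also use Gronwall's lemma in the following form: for $0\le e\in L^1(0,T)$ and $s\in\{1,\infty\}$,
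\begin{equation}\label{eq:gronwall}
e\le R+\Lambda\,\ell*e\quad\Longrightarrow\quad\|e\|_{L^s(0,T)}\le C(\Lambda,\ell,T)\,\|R\|_{L^s(0,T)}.
\end{equation}
This follows by iteration, since convolution with $\Lambda\ell$ is a strict contraction in suitable exponentially weighted $L^1$ and $L^\infty$ norms.

\subsection{The elliptic problem}

The next two lemmas are classical, and we recall their proofs.

\begin{lemma}[Solvability]\label{lem:elliptic}
Let $\vartheta$ be a maximal monotone graph with $0\in\vartheta(0)$, and let $q\in L^\infty(\Omega)$. There are $\phi\in X$ and $\eta\in L^\infty(\Omega)$ with $\eta\in\vartheta(\phi)$ a.e.\ and $A\phi+\eta=q$.
\end{lemma}

\begin{proof}
Let $m:=\|q\|_{L^\infty(\Omega)}$ and let $\vartheta_\epsi$ be the Yosida approximation of $\vartheta$. By the Minty--Browder theorem there is $\phi_\epsi\in V$ with $A\phi_\epsi+T_{m+1}(\eta_\epsi)=q$, where $\eta_\epsi:=\vartheta_\epsi(\phi_\epsi)$. Testing with $\eta_\epsi-T_m(\eta_\epsi)$ gives $|\eta_\epsi|\le m$, and testing with $\phi_\epsi$ bounds $\phi_\epsi$ in $V$.

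Along a subsequence, $\phi_\epsi\to\phi$ weakly in $V$ and strongly in $L^p(\Omega)$, while $\eta_\epsi\to\eta$ weakly$*$ in $L^\infty(\Omega)$ and strongly in $V^*$. Maximal monotonicity gives $\eta\in\vartheta(\phi)$ and $A\phi=q-\eta$. Since $A\phi$ is bounded, so is $\phi$, by Stampacchia's truncation method.
\end{proof}

For $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$ and Sobolev functions $u,\phi$, we set
\begin{equation}\label{eq:zeps}
z_\epsi:=\Theta\Big(\frac{u-\phi}{\epsi}+\xi\Big),\qquad\chi_\xi:=1_{\{u>\phi\}}+\xi1_{\{u=\phi\}}.
\end{equation}
Then $z_\epsi\to\chi_\xi$ pointwise as $\epsi\to0$. Since $\sigma$ is monotone and $\nabla u=\nabla\phi$ a.e.\ on $\{u=\phi\}$, we have
\begin{equation}\label{eq:flux}
\big(\sigma(\nabla u)-\sigma(\nabla\phi)\big)\cdot\nabla z_\epsi\ge-|\sigma(\nabla u)-\sigma(\nabla\phi)|\,|\nabla\xi|\,1_{\{0<|u-\phi|<\epsi\}}.
\end{equation}
The right-hand side tends to zero in $L^1$.

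\begin{lemma}[Kato inequality]\label{lem:ellkato}
Let $(\varpi,\lambda_*)=(1,0)$, or let $A=-\Delta$ and $(\varpi,\lambda_*)=(\varphi_1,\lambda_1)$. If $u,\phi\in X$ and $Au,A\phi\in L^\infty(\Omega)$, then
\[
\int_\Omega\varpi\chi\,(Au-A\phi)\,\de x\ge\lambda_*\int_\Omega\varpi(u-\phi)^+\de x
\]
for every measurable $\chi\in\HH(u-\phi)$.
\end{lemma}

\begin{proof}
Test $Au-A\phi$ with $\varpi z_\epsi$ and use \eqref{eq:flux}. If $\varpi=\varphi_1$, there is an additional term, which converges to $\int_\Omega\nabla(u-\phi)^+\cdot\nabla\varphi_1=\lambda_1\int_\Omega\varphi_1(u-\phi)^+$. This proves the claim for $\chi_\xi$. Now let $\xi\to\chi$ a.e.
\end{proof}

\subsection{Time discretization}

A \emph{step solution} is a triple of bounded step functions $(u,v,w):Q\to\CC$ with $u(t)\in X$ and $Au(t)\in L^\infty(\Omega)$. For any $v_0\in L^1(\Omega)$, it is a weak $\CC$-solution with data $(v_0,f)$, where $f:=\B(v-v_0)+Au+w$ belongs to $L^1(Q)$ by \eqref{eq:step}.

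\begin{lemma}[Density of step solutions]\label{lem:density}
Let $(v_0,f)\in L^1(\Omega)\times L^1(Q)$. There are step solutions $(u_n,v_n,w_n)$ with data $(v_0,f_n)$ such that $f_n\to f$ in $L^1(Q)$. If $(v_0,f)$ has finite energy, $(u_n)$ can be taken bounded in $L^p(0,T;V)$.
\end{lemma}

\begin{proof}
Choose $f^{(m)}\in C_c^\infty(Q)$ converging to $f$ in $L^1(Q)$, and in $L^{p'}(Q)$ if the energy is finite. Divide $(0,T)$ into intervals of equal length $\tau$, and let $P$ denote averaging in time over these intervals. Put
\[
k:=P\kappa,\qquad\bar k:=P\kappa_m,\qquad q:=Pf^{(m)}+\bar k\,T_m(v_0).
\]
The kernels $k$, $\bar k$, and $k-\bar k$ are bounded and admissible. The step function $q$ is bounded, and ${\rm Var}\,q\le C_m$ independently of $\tau$.

We look for a step solution with $\B_kv+Au+w=q$. Let $k_i$ be the value of $k$ on the $i$-th interval, and put $u^0=v^0=w^0=q^0:=0$ and $\delta^i:=v^i-v^{i-1}$. The equation reads
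\begin{equation}\label{eq:scheme}
\sum_{j=1}^ik_{i-j+1}\delta^j+Au^i+w^i=q^i.
\end{equation}
Since $k_1>0$, the map $(r,a,b)\mapsto r+k_1a+b$ is a homeomorphism from $\CC$ onto $\R$. Hence $\{(r,k_1a+b):(r,a,b)\in\CC\}$ is a maximal monotone graph. Lemma~\ref{lem:elliptic} then solves \eqref{eq:scheme} recursively, with $(u^i,v^i,w^i):\Omega\to\CC$ bounded and measurable.

Subtracting two consecutive equations gives
\[
k_1\delta^i-\sum_{j<i}(k_{i-j}-k_{i-j+1})\delta^j+(Au^i-Au^{i-1})+(w^i-w^{i-1})=q^i-q^{i-1}.
\]
Multiply by the sign of $(u^i+v^i+w^i)-(u^{i-1}+v^{i-1}+w^{i-1})$ and integrate over $\Omega$. By Lemma~\ref{lem:ellkato} and the total ordering of $\CC$, the numbers $D_i:=\sum_{j\le i}k_{i-j+1}\|\delta^j\|_1$ satisfy
\[
D_i-D_{i-1}\le\|q^i-q^{i-1}\|_1.
\]
Thus $D_i\le C_m$. Fix $t_*$ with $\kappa(t_*)>0$ and let $\tau\le t_*$. The sum of $\|\delta^j\|_1$ over any $\lfloor t_*/\tau\rfloor$ consecutive indices is then at most $C_m/\kappa(t_*)$. Hence ${\rm Var}\,v$ is bounded independently of $\tau$. By \eqref{eq:step}, as $\tau\to0$,
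\[
\B(v-v_0)+Au+w=q-\kappa v_0+\B_{\kappa-k}v\to f^{(m)}+\kappa_mT_m(v_0)-\kappa v_0\quad\text{in }L^1(Q).
\]
The limit tends to $f$ as $m\to\infty$, so a diagonal sequence proves the first assertion.

For the second, write the equation as
\[
\B_{k-\bar k}v+\B_{\bar k}(v-T_m(v_0))+Au+w=Pf^{(m)}
\]
and test it with $u$, which equals $T_l(u)$ for large $l$. We apply \eqref{eq:lower} to the first two terms and use $j_l(T_m(v_0))\le\widehat\alpha^*(v_0)$. This gives
\[
c_0\int_Q|\nabla u|^p\le|\kappa|_1\EE(v_0)+\|f^{(m)}\|_{L^{p'}(Q)}\|u\|_{L^p(Q)},
\]
and Poincar\'e's inequality concludes the proof.
\end{proof}

\subsection{Passage to the limit}

When the graphs have flat parts, convergence of $v_n$ and $w_n$ carries no pointwise information on $u_n$. Strong convergence of $u_n$ is obtained from the equation instead.

\begin{lemma}[Convergence]\label{lem:conv}
Let $(u_n,v_n,w_n)$ be weak $\CC$-solutions with data $(v_0,f_n)$. Assume that $(v_n,w_n,f_n)\to(v,w,f)$ in $L^1(Q)^3$ and that $(u_n)$ is bounded in $L^p(0,T;V)$. Then a subsequence of $(u_n)$ converges in $L^1(Q)$ to some $u$, and $(u,v,w)$ is a weak $\CC$-solution with data $(v_0,f)$.
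\end{lemma}

\begin{proof}
Along a subsequence, $u_n\weakto u$ in $L^p(0,T;V)$ and $\sigma(\nabla u_n)\weakto E$ in $L^{p'}(Q)^d$. We may also assume that, for every $m\in\N$, $T_m(u_n)\to z_m$ weakly in $L^p(0,T;V)$ and weakly$*$ in $L^\infty(Q)$. In the limit, $\kappa*(v-v_0)=1*(f-w+\dive E)$. The sequence $(z_m)$ is bounded in $L^p(0,T;V)$ and $\|z_m-u\|_{L^1(Q)}\le Cm^{1-p}$, so $z_m\weakto u$ in $L^p(0,T;V)$.

Apply \eqref{eq:lower} to $(u_n,v_n)$ with $k=\kappa_M-\kappa_N$ and let $M\to\infty$. By \eqref{eq:pairing},
\[
\int_Q\sigma(\nabla u_n)\cdot\nabla T_m(u_n)\le\int_Q\big(f_n-w_n-\B_N(v_n-v_0)\big)T_m(u_n)+m|\kappa-\kappa_N|_1\|v_0\|_1.
\]
Let first $n\to\infty$ and then $N\to\infty$, using \eqref{eq:pairing} for the limit equation. We obtain
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\int_Q\sigma(\nabla u_n)\cdot\nabla T_m(u_n)\le\int_QE\cdot\nabla z_m.
\end{equation}

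Set
\begin{align*}
D_n&:=\big(\sigma(\nabla u_n)-\sigma(\nabla u)\big)\cdot\nabla(u_n-u)\ge0,\\
D_n'&:=\sigma(\nabla u_n)\cdot\nabla u+\sigma(\nabla u)\cdot\nabla(u_n-u),
\end{align*}
so that $D_n=\sigma(\nabla u_n)\cdot\nabla u_n-D_n'$. By H\"older's inequality $(D_n')$ is equi-integrable, and $\int_QD_n'\to\int_QE\cdot\nabla u$. Since $|\{|u_n|\ge m\}|\le Cm^{-p}$, inequality \eqref{eq:limsup} gives
\[
\limsup_{n\to\infty}\int_{\{|u_n|<m\}}D_n\le\int_QE\cdot\nabla(z_m-u)+\sup_n\int_{\{|u_n|\ge m\}}|D_n'|\to0\quad\text{as }m\to\infty.
\]
Thus $D_n\to0$ in measure, and a.e.\ along a subsequence. As $\sigma(x,\cdot)$ is continuous and strictly monotone, $\nabla u_n\to\nabla u$ a.e. It follows that $E=\sigma(\nabla u)$. By Vitali's theorem and Poincar\'e's inequality, $u_n\to u$ in $L^1(Q)$. Finally, $(u,v,w)\in\CC$ a.e.\ because $\CC$ is closed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: uniqueness}\label{sec:uniq}

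We first compare an arbitrary solution with a step function, and then use the density of step solutions.

\subsection{Comparison with step functions}

\begin{proposition}[Nonlocal Kato inequality]\label{prop:kato}
Let $(u,v,w)$ be an entropy $\CC$-solution with data $(v_0,f)$. Let $\tilde u,\tilde v$ be step functions with $\tilde v\in\alpha(\tilde u)$, such that each value of $\tilde u$ is the sum of an element of $X$ and a nonnegative constant, and $A\tilde u\in L^\infty(Q)$. Let $\tilde v_0\in L^1(\Omega)$ and put
\[
F:=f-w,\qquad\tilde F:=\B(\tilde v-\tilde v_0)+A\tilde u.
\]
Then, for every measurable $\chi\in\HH(u-\tilde u)\cap\HH(v-\tilde v)$,
\begin{equation}\label{eq:kato}
\B\big(\|(v-\tilde v)^+\|_1-\|(v_0-\tilde v_0)^+\|_1\big)\le\int_\Omega\chi\,(F-\tilde F)\,\de x.
\end{equation}
\end{proposition}

\begin{proof}
Write $y:=v-v_0$ and $\tilde y:=\tilde v-\tilde v_0$. Let $(\phi_i,\psi_i)$ be the value of $(\tilde u,\tilde v)$ on the interval $I_i$ of the partition. In the first two steps we fix $N$ and $i$ and write $(\phi,\psi):=(\phi_i,\psi_i)$.

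\emph{Step 1: selections that do not depend on time.}
Let $\phi=\phi_*+r$ with $\phi_*\in X$ and $r\ge0$, and let $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$. We use \eqref{eq:entropy} with $S(s)=\Theta((s-r)/\epsi)$ and with $\phi_*-\epsi\xi$ as the element of $X$. Then $z$ is the function $z_\epsi$ of \eqref{eq:zeps}.

We have $\int_\Omega\sigma(\nabla\phi)\cdot\nabla z_\epsi=\int_\Omega z_\epsi A\phi$. Since $\phi$ is bounded, the right-hand side of \eqref{eq:flux} involves only a fixed truncation of $u$ and tends to zero in $L^1(Q)$. Letting $\epsi\to0$, we get
\begin{equation}\label{eq:Rxi}
\B e_\xi\le R_\xi:=\B_Ne_\xi+\int_\Omega\chi_\xi\,(F-A\phi-\B_Ny)\,\de x,
\end{equation}
where $e_\xi:=J_\xi(v)-J_\xi(v_0)$ and
\[
J_\xi(\omega):=\int_\Omega\int_{\psi(x)}^{\omega(x)}\big(1_{\{\gamma(s)>\phi(x)\}}+\xi(x)1_{\{\gamma(s)=\phi(x)\}}\big)\,\de s\,\de x\quad\text{for }\omega\in L^1(\Omega).
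\]

\emph{Step 2: choice of the selection at each time.}
The expression $R_\xi$ is affine in $\xi$. More precisely, $R_\xi(t)=\int_\Omega(P_0(x,t)+\xi(x)P_1(x,t))\,\de x$ with $P_0,P_1\in L^1(Q)$ independent of $\xi$. Hence $|\rho_M*R_\xi-R_\xi|\le r_M$, where
\[
r_M:=\|\rho_M*P_0-P_0\|_1+\|\rho_M*P_1-P_1\|_1\to0\quad\text{in }L^1(0,T)\text{ as }M\to\infty.
\]
Let $M>N$ and $k:=\kappa_M-\kappa_N$. From \eqref{eq:Rxi}, \eqref{eq:conseq}, and \eqref{eq:repr} we obtain, for a.e.\ $t$,
\begin{equation}\label{eq:pointwise}
\begin{split}
&\int_{(0,T]}\big(J_\xi(v(t))-J_\xi(v(t-s))\big)\,\mu_k(\de s)\\
&\qquad\le\int_\Omega\chi_\xi(t)\,(F-A\phi-\B_Ny)(t)\,\de x+r_M(t).
\end{split}
\end{equation}
Let $\xi$ range over a countable family that is dense, in $L^1(\Omega)$, in the set of all measurable functions $\Omega\to[0,1]$. For a.e.\ $t$, both sides of \eqref{eq:pointwise} are continuous in $\xi$ under bounded a.e.\ convergence. Therefore, outside one null set of times, \eqref{eq:pointwise} holds for \emph{all} measurable $\xi:\Omega\to[0,1]$.

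For such a time $t\in I_i$ we choose $\xi:=\chi(\cdot,t)$. Since $\xi\in\HH(u(t)-\phi)$, we have $\chi_\xi(t)=\chi(t)$. The integrand in $J_\xi$ takes values in $[0,1]$, so
\[
J_\xi(\omega)\le\|(\omega-\psi)^+\|_1\quad\text{for all }\omega\in L^1(\Omega).
\]
Equality holds for $\omega=v(t)$. Indeed, where $v(t)>\psi$ we have $\xi=1$, and the integrand equals $1$ for $s>\psi$ by \eqref{eq:gamma}. Where $v(t)<\psi$ we have $\xi=0$, and the integrand vanishes for $s<\psi$. Setting $e_i:=\|(v-\psi_i)^+\|_1-\|(v_0-\psi_i)^+\|_1$, we conclude that
\begin{equation}\label{eq:onIi}
\B_ke_i\le\int_\Omega\chi\,(F-A\tilde u-\B_Ny)\,\de x+r_M\quad\text{a.e.\ in }I_i.
\end{equation}

\emph{Step 3: summation over the intervals.}
Let $0\le\zeta\in C^1([0,T])$ with $\zeta(T)=0$. Since $|e_i-e_1|\le2\|\psi_i-\psi_1\|_1$, the functions $k*(e_i-e_1)$ are bounded by $C|k|_1$ on $[0,T]$. Integration by parts shows that
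\[
\sum_i\int_{I_i}\zeta\,\B_ke_i\,\de t=-\int_0^T\zeta'\,(k*e_1)\,\de t+\sum_i\int_{I_i}\zeta\,\partial_t\big(k*(e_i-e_1)\big)\,\de t\ge-C|k|_1,
\]
with $C$ independent of $M$ and $N$. We insert this into \eqref{eq:onIi} and let $M\to\infty$. Using $A\tilde u=\tilde F-\B\tilde y$, and \eqref{eq:step} for $(\B-\B_N)\tilde y$, we find
\[
\int_Q\zeta\chi\,\B_N(y-\tilde y)\le\int_Q\zeta\chi\,(F-\tilde F)+C|\kappa-\kappa_N|_1.
\]
Since $\chi\in\HH(v-\tilde v)$, inequality \eqref{eq:convex} bounds the left-hand side from below by
\[
-\int_0^T\zeta'\,\kappa_N*\big(\|(v-\tilde v)^+\|_1-\|(v_0-\tilde v_0)^+\|_1\big)\,\de t.
\]
Letting $N\to\infty$ gives \eqref{eq:kato}.
\end{proof}

\subsection{Contraction and comparison}

For two triples with values in $\CC$, the function $\chi:=1_{\{u+v+w>\tilde u+\tilde v+\tilde w\}}$ satisfies
\begin{equation}\label{eq:chi}
\chi\in\HH(u-\tilde u)\cap\HH(v-\tilde v)\cap\HH(w-\tilde w).
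\end{equation}
This is where the total ordering is needed: for two points of $\GG$ above a common jump, the intersection may be empty.

\begin{proposition}[Contraction]\label{prop:contr}
Any two entropy $\CC$-solutions satisfy \eqref{eq:contr}. There is at most one weak $\CC$-solution with given data. If the data have finite energy, such a solution is the limit in $L^1(Q)^3$ of a subsequence of the step solutions of Lemma~{\rm\ref{lem:density}}.
\end{proposition}

\begin{proof}
If the second solution is a step solution, \eqref{eq:contr} follows from \eqref{eq:kato}, \eqref{eq:chi}, and \eqref{eq:conseq}. By symmetry, it also holds if the first one is a step solution. Add \eqref{eq:contr} to the inequality with the two solutions exchanged, and either integrate or convolve with $\kappa$. For $v_0=\tilde v_0$ this gives
\begin{equation}\label{eq:lip}
\|v-\tilde v\|_{L^1(Q)}\le|\ell|_1\|f-\tilde f\|_{L^1(Q)},\qquad\|w-\tilde w\|_{L^1(Q)}\le\|f-\tilde f\|_{L^1(Q)}.
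\end{equation}
Hence, for any entropy $\CC$-solution, the step solutions of Lemma~\ref{lem:density} satisfy $(v_n,w_n)\to(v,w)$ in $L^1(Q)^2$. Passing to the limit proves \eqref{eq:contr} and \eqref{eq:lip} in general.

By Lemma~\ref{lem:entropy}, two weak $\CC$-solutions with the same data thus have the same $v$ and $w$. Then \eqref{eq:weak} gives $Au=A\tilde u$, so $u=\tilde u$ by strict monotonicity. The last assertion now follows from Lemma~\ref{lem:conv}.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Consider two weak $\CC$-solutions with data $(v_0,f)$ and $(\tilde v_0,\tilde f)$ of finite energy.
\begin{enumerate}
\item[\rm(a)] For $(\varpi,\lambda_*)$ as in Lemma~{\rm\ref{lem:ellkato}}, there is $\chi$ satisfying \eqref{eq:chi} such that
\begin{align*}
&\|\varpi(v-\tilde v)^+\|_1+\ell*\big(\lambda_*\|\varpi(u-\tilde u)^+\|_1+\|\varpi(w-\tilde w)^+\|_1\big)\\
&\qquad\le\|\varpi(v_0-\tilde v_0)^+\|_1+\ell*\int_\Omega\varpi\chi(f-\tilde f)\,\de x.
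\end{align*}
\item[\rm(b)] If $v_0\le\tilde v_0$ and $v\le\tilde v$, then $z:=T_m((u-\tilde u)^+)$ satisfies
\[
\int_Q\big(\sigma(\nabla u)-\sigma(\nabla\tilde u)\big)\cdot\nabla z\le\int_Q(f-\tilde f-w+\tilde w)z.
\]
\item[\rm(c)] If $v_0\le\tilde v_0$, and $f\le\tilde f$ a.e.\ on $\{u\ge\tilde u\}$, then $(u,v,w)\le(\tilde u,\tilde v,\tilde w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For two step solutions, multiply the difference of the equations by $\varpi\chi$, where $\chi$ is the indicator function defined above. Apply \eqref{eq:convex} and Lemma~\ref{lem:ellkato}, and convolve with $\ell$. In general, approximate both solutions as in Proposition~\ref{prop:contr}. A subsequence of the indicator functions converges weakly$*$ in $L^\infty(Q)$. Its limit satisfies \eqref{eq:chi}, because the triples converge strongly.

(b) Where $z>0$ we have $v\ge\tilde v$, hence $v=\tilde v$. By \eqref{eq:repr}, it follows that $z\,\B_N(v-\tilde v-(v_0-\tilde v_0))\ge0$ a.e. Now use \eqref{eq:pairing}.

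(c) Part (a) with $\varpi=1$ gives $v\le\tilde v$ and $w\le\tilde w$. The right-hand side in (b) is nonpositive, since $w\ge\tilde w$ where $z>0$. Strict monotonicity yields $\nabla z=0$, so $u\le\tilde u$.
\end{proof}

\subsection{Proof of assertion (iii)}

Apply Lemma~\ref{lem:comp}(a) with $f=g(u)$ and $\tilde f=g(\tilde u)$. The function $\chi(g(u)-g(\tilde u))$ vanishes on $\{u\le\tilde u\}$. Hence (A6) gives
\[
\chi\big(g(u)-g(\tilde u)\big)\le\Lambda(v-\tilde v)^++(w-\tilde w)^++\lambda(u-\tilde u)^+.
\]
Since $\lambda\le\lambda_*$, the function $e:=\|\varpi(v-\tilde v)^+\|_1$ satisfies
\[
e\le\|\varpi(v_0-\tilde v_0)^+\|_1+\Lambda\,\ell*e,
\]
and the estimate in (iii) follows from \eqref{eq:gronwall}.

Let $v_0\le\tilde v_0$. Then $v\le\tilde v$, so that $v=\tilde v$ on $\{u>\tilde u\}$. By (A6), the right-hand side in Lemma~\ref{lem:comp}(b) is at most $\lambda\int_Q(u-\tilde u)^+z$. If $\lambda=0$, we get $u\le\tilde u$ as before. Otherwise $A=-\Delta$, and letting $m\to\infty$ gives
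\[
\int_Q|\nabla(u-\tilde u)^+|^2\le\lambda\int_Q|(u-\tilde u)^+|^2.
\]
As $\lambda<\lambda_1$, again $u\le\tilde u$. Now $g(u)=g(\tilde u)$ on $\{u\ge\tilde u\}$, and Lemma~\ref{lem:comp}(c) gives $w\le\tilde w$.

If there is no common jump, then $\CC=\GG$ and every weak solution is a weak $\CC$-solution. Together with the existence proved in Section~\ref{sec:exist}, this establishes (iii).

\subsection{Common jumps: proof of assertion (iv)}

Let $r_0$ be a common jump. By symmetry we may assume $r_0\ge0$. We first find $\phi\in X$ with $0\le\phi\le r_0$ and $A\phi\in L^\infty(\Omega)$, such that $K:=\{\phi=r_0\}$ has positive measure.

If $r_0=0$, take $\phi=0$. Otherwise apply Lemma~\ref{lem:elliptic} with a constant $q=M>0$ and with $\vartheta$ the subdifferential of the indicator function of $[0,r_0]$. Testing with $\phi$ gives $c_0\int_\Omega|\nabla\phi|^p\le Mr_0|\Omega|$, whence $\|A\phi\|_{V^*}\le C(1+M^{1/p'})$. If $K$ were a null set, we would have $A\phi\ge M$ a.e. This is impossible for large $M$.

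Off $K$, set $v_0:=\alpha^\circ(\phi)$ and $w_0:=\beta^\circ(\phi)$. On $K$, let $v_0$ and $w_0$ be fixed interior points of $\alpha(r_0)$ and $\beta(r_0)$. The data $v_0$ and $g:=A\phi+w_0$ are bounded and satisfy (A4)--(A6). Since $\B(1*\ell)=1$, the triple
\[
u=\phi,\qquad v=v_0+\delta\,(1*\ell)\,1_K,\qquad w=w_0-\delta\,1_K
\]
is a weak solution whenever $|\delta|$ is small. This proves (iv).

The component $u$ can also fail to be unique, even if $\alpha$ is strongly monotone. Take $A=-\Delta$, the Riemann--Liouville kernels, $\alpha={\rm id}+\HH$, $\beta=\HH$, and $v_0=0$. Let $g=c\,1_{(0,T/2)}-c'1_{(T/2,T)}$, where
\[
0<c\le\min\{1,1/|\ell|_1\},\qquad0<c'|\ell|_1\le c\int_{T/2}^T\ell\,\de t.
\]
Then $0\le\ell*g\le1$, so $(0,\ell*g,0)$ is a solution. On the other hand, the solution of the linear problem $\B u-\Delta u=-c'1_{(T/2,T)}$ is nonpositive, vanishes for $t<T/2$, and is not identically zero. Hence $(u,u,c\,1_{(0,T/2)})$ is a second solution.

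\section{Proof of Theorem~\ref{thm:main}: existence}\label{sec:exist}

We solve the problem with a given right-hand side (Section~\ref{sec:given}), confine all solutions of \eqref{eq:0} between two barriers (Section~\ref{sec:barriers}), and construct the extremal ones by monotone iteration (Section~\ref{sec:iter}). Assertion (ii) is proved in Section~\ref{sec:add}.

\subsection{The problem with a given right-hand side}\label{sec:given}

\begin{proposition}[Solution operator]\label{prop:Sigma}
For data $(v_0,f)$ of finite energy there is a unique weak $\CC$-solution $\Sigma(v_0,f)$. The map $\Sigma$ preserves order, and $\Sigma(v_0,\cdot)$ is continuous from $L^{p'}(Q)$ to $L^1(Q)^3$.
\end{proposition}

\begin{proof}
For the step solutions of Lemma~\ref{lem:density}, $(v_n,w_n)$ is a Cauchy sequence in $L^1(Q)^2$ by \eqref{eq:lip}. Lemma~\ref{lem:conv} then provides a solution. Uniqueness and order preservation are contained in Proposition~\ref{prop:contr} and Lemma~\ref{lem:comp}(c). Continuity follows from \eqref{eq:lip}, \eqref{eq:energy}, Lemma~\ref{lem:conv}, and uniqueness.
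\end{proof}

\subsection{Barriers}\label{sec:barriers}

For $0\le z\in L^p(Q)$, let $\Phi(z)$ be the first component of $\Sigma(v_0^+,h+Lz^{p-1})$. The map $\Phi$ preserves order and takes nonnegative values. The set
\[
\KK:=\{z\in L^p(Q):0\le z\le\Phi(z)\}
\]
therefore contains $0$, is closed under pointwise maxima, and is invariant under $\Phi$.

We check that $\KK$ is bounded in $L^p(Q)$. Let $z\in\KK$, $f:=h+Lz^{p-1}$, and $(u,v,w):=\Sigma(v_0^+,f)$. Then $fu\le hu+Lu^p$. If $L<\lambda_A$, the first inequality in \eqref{eq:energy} bounds $u$ in $L^p(0,T;V)$. In the other case of (A4), the second inequality in \eqref{eq:energy} shows that $\EE(v)\in L^1(0,T)$ and
\[
\EE(v)\le\EE(v_0)+C\,\ell*\big(1+\|h\|_{L^{p'}(\Omega)}^{p'}+\EE(v)\big).
\]
By \eqref{eq:gronwall}, $\EE(v)$ is bounded in $L^1(0,T)$, so $u$ is bounded in $L^p(Q)$. In both cases $0\le z\le u$ gives the claim.

Choose an increasing sequence $z_n\in\KK$ with $\int_Qz_n\to\sup_{z\in\KK}\int_Qz$, and let $\overline u\in L^p(Q)$ be its limit. Since $z_n\le\Phi(z_n)\le\Phi(\overline u)$, we have $\overline u\in\KK$. As $\KK$ is closed under maxima, $\overline u$ is its greatest element. Since $\Phi(\overline u)\in\KK$, it follows that $\Phi(\overline u)=\overline u$.

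By (A4), $g(x,t,r)\le h(x,t)+Lr^{p-1}$ for $r\ge0$. If $(u,v,w)$ is a weak $\CC$-solution of \eqref{eq:0}, Lemma~\ref{lem:comp}(c) thus gives $u\le\Phi(u^+)$. Hence $u^+\in\KK$ and $u\le\overline u$. By symmetry we obtain a lower barrier $\underline u\le0$.

Now replace $g(x,t,r)$ by
\[
g\big(x,t,\max\{\underline u(x,t),\min\{r,\overline u(x,t)\}\}\big).
\]
For a weak $\CC$-solution of the modified problem, the right-hand side on $\{u\ge\overline u\}$ equals $g(\overline u)\le h+L\overline u^{\,p-1}$. Lemma~\ref{lem:comp}(c) gives $u\le\overline u$, and likewise $u\ge\underline u$. So the two problems have the same weak $\CC$-solutions. In proving (i) we may therefore assume that
\[
|g(x,t,r)|\le h_*(x,t)\quad\text{for all }r\in\R,\text{ with }h_*\in L^{p'}(Q).
\]

\subsection{Monotone iteration}\label{sec:iter}

For $n\in\N$ define the Carath\'eodory function
\[
g_n(x,t,r):=\sup_{s\in\mathbb Q}\big(g(x,t,s)-n|\arctan r-\arctan s|\big).
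\]
We have $g\le g_{n+1}\le g_n\le h_*$, and $r\mapsto g_n(x,t,r)+n\arctan r$ is nondecreasing. Moreover, $g_n(x,t,r_n)\to g(x,t,r)$ whenever $r_n\to r$ in $\R$.

The set $\{(r,a,b+n\arctan r):(r,a,b)\in\CC\}$ is a coupling for the graphs $\alpha$ and $\beta+n\arctan$. Let $\Sigma_n$ be the corresponding solution operator. For a measurable $z:Q\to\R$, let $\Phi_n(z)$ be the first component of
\[
\Sigma_n\big(v_0,g_n(z)+n\arctan z\big).
\]
By Proposition~\ref{prop:Sigma}, $\Phi_n$ preserves order and turns a.e.\ convergence into convergence in $L^1(Q)$. Its values lie between the first components $z_\pm$ of $\Sigma_n(v_0,\pm(h_*+2n))$. The iterates of $z_+$ therefore decrease to a fixed point $u_n$, and every $z$ with $z\le\Phi_n(z)$ satisfies $z\le u_n$. Cancelling $n\arctan u_n$ in the equation, we see that $u_n$ is the first component of
\[
(u_n,v_n,w_n):=\Sigma(v_0,g_n(u_n)).
\]

We claim that
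\begin{equation}\label{eq:max}
(u,v,w)=\Sigma(v_0,f),\quad f\le g_n(u)\quad\Longrightarrow\quad(u,v,w)\le(u_n,v_n,w_n).
\end{equation}
Indeed, $(u,v,w+n\arctan u)=\Sigma_n(v_0,f+n\arctan u)$. Hence $u\le\Phi_n(u)$, and so $u\le u_n$. Consequently $f+n\arctan u\le g_n(u_n)+n\arctan u_n$, which gives
\[
v\le v_n,\qquad w+n\arctan u\le w_n+n\arctan u_n.
\]
The last inequality yields $w\le w_n$ on $\{u=u_n\}$. On $\{u<u_n\}$ the same follows from the monotonicity of $\beta$.

By \eqref{eq:max}, the sequence $(u_n)$ is nonincreasing. It is bounded below by the first component of $\Sigma(v_0,-h_*)$, so it converges a.e.\ to some $u$. By dominated convergence, $g_n(u_n)\to g(u)$ in $L^{p'}(Q)$. Proposition~\ref{prop:Sigma} gives
\[
(u_n,v_n,w_n)\to\Sigma(v_0,g(u))\quad\text{in }L^1(Q)^3.
\]
The first component of the limit is $u$, so the limit is a weak $\CC$-solution of \eqref{eq:0}. By \eqref{eq:max} it is the greatest one. The least one is obtained by symmetry, and (i) is proved.

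\subsection{Additional estimates}\label{sec:add}

Let $(u,v,w)$ be a weak $\CC$-solution of \eqref{eq:0} and put $f:=g(u)$. Let $(r,a,b)\in\CC$ have nonnegative coordinates. Proposition~\ref{prop:kato} with $\tilde u=r$ and $\tilde v=\tilde v_0=a$ gives
\begin{equation}\label{eq:level}
\B\big(\|(v-a)^+\|_1-\|(v_0-a)^+\|_1\big)\le\int_\Omega1_{\{u+v+w>r+a+b\}}(f-w)\,\de x.
\end{equation}

Let $a>0$ be such that $\{v>a\}$ has positive measure, and take the greatest point of $\CC$ with second coordinate $a$. The set in \eqref{eq:level} is then $\{v>a\}$, and $w\ge0$ on it. By \eqref{eq:conseq},
\[
\int_Q(v-a)^+\le T\|(v_0-a)^+\|_1+|\ell|_1\int_{\{v>a\}}|f|.
\]
For the remaining $a>0$ this inequality is trivial. Multiply it by $(p'-1)a^{p'-2}$ and integrate over $a\in(0,m)$ to get
\[
\int_QT_m(v^+)^{p'}\le T\int_\Omega|v_0|^{p'}+p'|\ell|_1\int_Q|f|\,T_m(v^+)^{p'-1}.
\]
Young's inequality and the limit $m\to\infty$ show that $v^+\in L^{p'}(Q)$ if $v_0\in L^{p'}(\Omega)$.

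Next let $\CC=\CC_0$, let $u_0$ be as in (ii), and put $w_0:=\beta^\circ(u_0)$. Then $(u_0,v_0,w_0)\in\CC_0$ a.e. Let $b>0$ be such that $\{w>b\}$ has positive measure, and take the greatest point $(r,a,b)\in\CC_0$ with third coordinate $b$. The set in \eqref{eq:level} is now $\{w>b\}$, and $(v_0-a)^+\le|v_0|1_{\{w_0>b\}}$. The second inequality in \eqref{eq:conseq} gives
\[
\int_{\{w>b\}}w\le\int_{\{w>b\}}|f|+|\kappa|_1\int_{\{w_0>b\}}|v_0|\,\de x,
\]
which again is trivial for the remaining $b>0$. Integrating in $b$ as before, we obtain
\[
\int_QT_m(w^+)^{p'}\le\int_Q|f|\,T_m(w^+)^{p'-1}+|\kappa|_1\int_\Omega|v_0||w_0|^{p'-1}\de x.
\]
Hence $w^+\in L^{p'}(Q)$.

The negative parts of $v$ and $w$ are treated by symmetry. Equation \eqref{eq:weak} then shows that $\kappa*(v-v_0)\in W^{1,p'}(0,T;V^*)$. The proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem~\ref{thm:L1}}\label{sec:L1}

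In view of Lemma~\ref{lem:entropy} and Proposition~\ref{prop:contr}, only existence remains to be shown.

\subsection{Approximation of the data}

Since $\B(v-v_0)=\B v-\kappa v_0$, we work with zero initial datum and the right-hand side $f_*:=f+\kappa v_0\in L^1(Q)$. For $i,j\in\N$ let
\[
(u_{ij},v_{ij},w_{ij}):=\Sigma\big(0,\max\{-j,\min\{f_*,i\}\}\big).
\]
By \eqref{eq:energym} and Poincar\'e's inequality,
\[
\int_Q|\nabla T_m(u_{ij})|^p\le Cm,\qquad|\{|u_{ij}|\ge m\}|\le Cm^{1-p}.
\]
The functions $u_{ij}$ are nondecreasing in $i$ and nonincreasing in $j$. Hence $u:=\lim_j\lim_iu_{ij}$ exists and is finite a.e. By \eqref{eq:lip}, $(v_{ij},w_{ij})$ converges in $L^1(Q)^2$ to some $(v,w)$, and $(u,v,w)\in\CC$ a.e.

Proposition~\ref{prop:contr} and a diagonal argument provide step solutions such that $u_n\to u$ a.e.\ and
\[
v_n\to v,\qquad w_n\to w,\qquad F_n:=\B v_n+Au_n\to F:=f_*-w\quad\text{in }L^1(Q).
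\]
By \eqref{eq:energym} we may assume that, for all $m\in\N$,
\[
T_m(u_n)\weakto T_m(u)\ \text{ in }L^p(0,T;V),\qquad\sigma(\nabla T_m(u_n))\weakto E_m\ \text{ in }L^{p'}(Q)^d.
\]
For $l>m$ we have $\sigma(\nabla T_m(u_n))=1_{\{|u_n|<m\}}\sigma(\nabla T_l(u_n))$. Therefore $E_l=E_m$ a.e.\ on $\{|u|<m\}$.

\subsection{Strong convergence of the truncations}

Fix integers $l>m$ and put
\[
z:=T_m(u),\qquad z^N(t):=\int_t^T\rho_N(s-t)z(s)\,\de s.
\]
By Lemma~\ref{lem:kernel}, $|z^N|\le m$ and $z^N\to z$ in $L^p(0,T;V)$. Moreover,
\begin{equation}\label{eq:dual}
\int_Qz^N\,\B y=\int_Qz\,\B_Ny\quad\text{for every step function }y.
\end{equation}
Let $S_\pm(r):=\pm\Theta(\pm r-l)$ and $j_\pm(a):=\int_0^aS_\pm(\gamma(s))\,\de s\ge0$. We test the equation $\B v_n+Au_n=F_n$ with
\[
\psi_n:=T_m(u_n)-z^N+S_+(u_n)(m+z^N)+S_-(u_n)(m-z^N).
\]

Consider the time derivative first. Apply \eqref{eq:lower} with $k=\kappa-\kappa_N$ to the first term of $\psi_n$, and \eqref{eq:convex} to the last two. Then use \eqref{eq:dual}, together with $\int_Q(\B-\B_N)y\ge0$ for nonnegative step functions $y$. We find
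\[
\int_Q\psi_n\,\B v_n\ge\int_Q(T_m(u_n)-z)\,\B_Nv_n+\sum_\pm\int_Q(m\pm z)\,\B_Nj_\pm(v_n).
\]
As $n\to\infty$, the right-hand side tends to $\sum_\pm\int_Q(m\pm z)\,\B_Nj_\pm(v)$. By \eqref{eq:gamma}, $\pm u>l$ wherever $j_\pm(v)>0$. On that set, the function $m\pm z$ thus attains its maximal value $2m$. Extending $j_\pm(v)$ by zero to negative times, we get, for every $s>0$,
\[
\int_Q(m\pm z)\,j_\pm(v(\cdot-s))\le2m\int_Qj_\pm(v)=\int_Q(m\pm z)\,j_\pm(v).
\]
In view of \eqref{eq:repr}, this proves that $\liminf_n\int_Q\psi_n\,\B v_n\ge0$.

For the diffusion term, let $\pi:=1-S_++S_-$. This function equals $1$ on $[-l,l]$ and vanishes outside $[-l-1,l+1]$. Since $S_\pm'\ge0$ and $m\pm z^N\ge0$,
\[
\sigma(\nabla u_n)\cdot\nabla\psi_n\ge\sigma(\nabla u_n)\cdot\nabla T_m(u_n)-\pi(u_n)\,\sigma(\nabla T_{l+1}(u_n))\cdot\nabla z^N.
\]
We combine the two estimates and let $n\to\infty$, and then $N\to\infty$. This gives
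\[
\limsup_{n\to\infty}\int_Q\sigma(\nabla u_n)\cdot\nabla T_m(u_n)\le\int_Q\pi(u)E_{l+1}\cdot\nabla z+2m\int_{\{|u|>l\}}|F|.
\]
The first term on the right equals $\int_QE_m\cdot\nabla z$, and the second tends to zero as $l\to\infty$. Consequently,
\[
\int_Q\big(\sigma(\nabla T_m(u_n))-\sigma(\nabla z)\big)\cdot\nabla(T_m(u_n)-z)\to0.
\]
As in Lemma~\ref{lem:conv}, $\nabla T_m(u_n)\to\nabla z$ a.e.\ along a subsequence, and $E_m=\sigma(\nabla z)$. The nonnegative functions $\sigma(\nabla u_n)\cdot\nabla T_m(u_n)$ then converge a.e., and their integrals converge to the integral of the limit. Hence they converge in $L^1(Q)$. By coercivity and Vitali's theorem,
\begin{equation}\label{eq:strong}
T_m(u_n)\to T_m(u)\quad\text{in }L^p(0,T;V)\quad\text{for every }m\in\N.
\end{equation}

\subsection{Passage to the limit as $n\to\infty$}

The triple $(u_n,v_n,w_n)$ is a weak $\CC$-solution with data $(v_0,f_n)$, where $f_n:=F_n+w_n-\kappa v_0\to f$ in $L^1(Q)$. By Lemma~\ref{lem:entropy}, it satisfies \eqref{eq:entropy}.

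For given $S$ and $\phi$, the diffusion term in \eqref{eq:entropy} involves only $T_m(u_n)$ for a fixed large $m$. By \eqref{eq:strong}, $\sigma(\nabla T_m(u_n))$ converges strongly in $L^{p'}(Q)^d$. The functions $S(u_n-\phi)$ converge to $S(u-\phi)$ weakly in $L^p(0,T;V)$ and boundedly a.e. All other terms pass to the limit by the $L^1$ convergence of $v_n$, $w_n$, and $f_n$. Hence $(u,v,w)$ is an entropy $\CC$-solution with data $(v_0,f)$, and Theorem~\ref{thm:L1} is proved.

We finally note that, by \eqref{eq:convex}, step solutions satisfy \eqref{eq:entropy} with $\kappa_N$ replaced by any bounded admissible kernel $k$ such that $\kappa-k$ is admissible. The solution just constructed inherits this property. It therefore satisfies the entropy inequalities for all the splittings of the kernel used in \cite{JW,SW}.

\end{document}
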